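# A short proof of stable rank one for minimal actions of free products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell, Geffen and Kerr proved that, for certain free products $G*H$, a generic minimal, topologically free, weakly mixing Cantor action with an invariant measure has a reduced crossed product of stable rank one. We give a short, self-contained proof of a stronger result. If $G$ is nontrivial and $H$ is infinite, the conclusion holds for *every* minimal topologically free action with an invariant measure, on any compact metrizable space. In the remaining case, where $G$ is trivial, we prove the generic statement for every countably infinite amenable group.

## 1. Introduction

A unital C\*-algebra has *stable rank one* if its invertible elements are dense. For a countable group $\Gamma$ and the Cantor set $X$, let $\mathrm{WA}(\Gamma,X)$ be the space of minimal, topologically free, topologically weakly mixing actions $\Gamma\curvearrowright X$ that have an invariant Borel probability measure. The main theorem of Bell, Geffen and Kerr is the following.

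**Theorem A** ([2, Theorem A]). *Let $G$ be a residually finite countable group, and let $H$ be a countable amenable group with a normal infinite cyclic subgroup. For a generic action in $\mathrm{WA}(G*H,X)$, the reduced crossed product $C(X)\rtimes_\lambda(G*H)$ has stable rank one.*

### Previous results

The only earlier proof of Theorem A known to me is the original one. It introduces a dynamical property called square divisibility. To show that a version of this property is generic, it uses Ornstein–Weiss quasitilings, dynamical comparison, spectral disjointness of Gaussian actions, the Jewett–Krieger theorem for amenable groups, and asymptotic freeness of random permutations. The same paper proves genericity in a second space $\mathrm A^*(F_d,X)$ of minimal, topologically free, measure-preserving actions of the free group $F_d$, $d\ge2$ [2, Theorem D].

Bell [1] has since proved selflessness, and hence stable rank one, for minimal, uniquely ergodic Cantor actions with dynamical comparison of groups with Ozawa's property PHP [9]. This covers every action in $\mathrm A^*(F_d,X)$. Toyota [15] treats ergodic almost periodic actions of these groups whose compact closure is connected. For infinite amenable groups, stable rank one for *free* minimal Cantor actions follows from the almost finiteness theorem of Glasner and Liu [5] together with Suzuki's theorem [14]. Each of these results has hypotheses that are not part of the definition of $\mathrm{WA}(\Gamma,X)$.

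### New results

**Theorem 1.** *Let $G$ and $H$ be countable groups, with $G$ nontrivial and $H$ infinite. For every minimal, topologically free action of $G*H$ on a compact metrizable space $X$ with an invariant Borel probability measure, $C(X)\rtimes_\lambda(G*H)$ has stable rank one.*

**Theorem 2.** *Let $\Gamma$ be a countably infinite amenable group and $X$ the Cantor set. The actions whose reduced crossed product has stable rank one contain a dense $G_\delta$ subset of $\mathrm{WA}(\Gamma,X)$.*

Theorem A follows from Theorem 1 if $G\ne\{e\}$, and from Theorem 2 if $G=\{e\}$. Neither residual finiteness nor the normal cyclic subgroup is needed. Since $F_d=F_{d-1}*\mathbb Z$, Theorem 1 also contains [2, Corollary B and Theorem D]. It applies as well to the actions in [2, Section 3] that are not even weakly squarely divisible.

The proof of Theorem 1 follows the strategy of Dykema, Haagerup and Rørdam [4] for reduced group C\*-algebras. The introduction of [2] leaves open whether such arguments can be adapted to crossed products. We adapt them through the inequality

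$$
\operatorname{dist}(b,\mathrm{GL}(A))^2\le\max\{\|E(b^*b)\|,\|E(bb^*)\|\},
$$

where $E$ is the conditional expectation of the crossed product $A$ onto $C(X)$. The inequality comes from a $2\times2$ triangular matrix. If stable rank one fails, there is a contraction $b$ at distance $1$ from the invertibles that vanishes on a nonempty open subset of $X$. By minimality, one unitary conjugation then makes the right-hand side smaller than $1$, which is a contradiction.

Sections 2 and 3 prove Theorem 1. Section 4 is needed only when $G$ is trivial. The proofs use only textbook facts, and the citations are for credit.

## 2. Two reductions

Let a countable group $\Gamma$ act on a compact metrizable space $X$. Topological freeness means that the points with trivial stabilizer are dense. Put $A=C(X)\rtimes_\lambda\Gamma$, with canonical unitaries $u_s$ satisfying $u_s^*fu_s=f\circ s$. Let $E\colon A\to C(X)$ be the canonical faithful conditional expectation. We represent $A$ faithfully on $\ell^2(\Gamma\times X)$ by

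$$
f\delta_{\gamma,x}=f(\gamma x)\delta_{\gamma,x},\qquad u_s\delta_{\gamma,x}=\delta_{s\gamma,x}. \tag{1}
$$

Write $d(a)=\operatorname{dist}(a,\mathrm{GL}(A))$. Multiplication by unitaries preserves $d(a)$, and multiplication by invertibles preserves the condition $d(a)>0$.

Recall that $a\varphi(|a|)=\varphi(|a^*|)a$ for continuous functions $\varphi$. For $\varepsilon>0$ put

$$
\varphi_\varepsilon(t)=1-\frac{\varepsilon}{\max(\varepsilon,t)},\qquad a_\varepsilon=a\varphi_\varepsilon(|a|).
$$

Then $\varphi_\varepsilon$ vanishes on $[0,\varepsilon]$, and $\|a-a_\varepsilon\|\le\varepsilon$.

The first lemma is a form of Rørdam's reduction to zero divisors [13]; compare [7, 14]. Using invertibles in place of unitaries shortens its proof.

**Lemma 3.** *Suppose that the action is minimal, is topologically free, and has an invariant probability measure. If $A$ does not have stable rank one, then there are $a\in A$ and a nonzero $f\in C(X,[0,1])$ such that $d(a)>0$ and $fa=af=0$.*

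*Proof.* We first claim that for each nonzero positive $y\in A$ there are an invertible $z\in A$ and a nonempty open $O\subseteq X$ such that $zf=yf$ for all $f\in C_0(O)$.

Choose $x_0$ with trivial stabilizer and $E(y)(x_0)>0$. By rescaling, we may assume $E(y)(x_0)=1$. Choose a finite sum $\sum f_su_s$ at distance less than $1/3$ from $y-1$. There is an open neighbourhood $N$ of $x_0$ on which $|f_e|<1/3$ and such that $sN\cap N=\emptyset$ for every $s\ne e$ in the sum. Take $\chi\in C(X,[0,1])$ supported in $N$ and equal to $1$ on an open neighbourhood $O$ of $x_0$.

Then $\|\chi(y-1)\chi\|<2/3$, so $1+\chi(y-1)\chi$ is invertible. Hence so is $z=1+(y-1)\chi^2$. This $z$ proves the claim.

Now take $b\in A$ and $0<\varepsilon<d(b)$, so that $d(b_\varepsilon)>0$. The invariant measure has full support, and composing it with $E$ gives a faithful trace. Thus $A$ is finite, and $b$ is neither left nor right invertible. Consequently

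$$
y=(\varepsilon-|b|)_+\qquad\text{and}\qquad y'=(\varepsilon-|b^*|)_+
$$

are nonzero. They satisfy $b_\varepsilon y=0=y'b_\varepsilon$.

Apply the claim to $y$ and $y'$ to get $(z,O)$ and $(z',O')$. The element $(z')^*b_\varepsilon z$ is annihilated by $C_0(O)$ on the right and by $C_0(O')$ on the left. By minimality there is $s$ with $O\cap sO'\neq\emptyset$. Take $a=u_s(z')^*b_\varepsilon z$ and any nonzero $f\in C(X,[0,1])$ supported in $O\cap sO'$. ∎

The second lemma is due to Rørdam [12]. We include a direct proof.

**Lemma 4.** *If $d(a)=1$, then the contraction $b=a\max(1,|a|)^{-1}$ also satisfies $d(b)=1$.*

*Proof.* We have $|b|=\min(1,|a|)$ and $d(b)\le\|b\|\le1$. Suppose that $\|y-b\|<\rho<1$ for some invertible $y$. Put

$$
c=\max(\rho,|b|)^{-2}b^*,\qquad m=\max(1,|a|)\,\varphi_\rho(|a|).
$$

Since $\|c\|\le1/\rho$, the element $z=1+(y-b)c$ is invertible. The element $cb$ is a function of $|a|$ that equals $1$ on $[\rho,\infty)$, so $cbm=m$. Therefore $zbm=ym$, and

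$$
a_\rho=bm=z^{-1}ym.
$$

Since $m\ge0$, this is a limit of the invertible elements $z^{-1}y(m+\varepsilon)$. Thus $d(a)\le\rho<1$, a contradiction. ∎

## 3. Proof of Theorem 1

Let $\Gamma=G*H$ with $G$ nontrivial and $H$ infinite. We use the structure of $\Gamma$ only through the following ping-pong lemma.

**Lemma 5.** *For every finite $S\subseteq\Gamma$ there are $U,V\subseteq\Gamma$ and $t\in\Gamma$ such that:*

*(a) the sets $sU$, $s\in S$, are pairwise disjoint and are disjoint from $V$;*

*(b) the sets $s^{-1}V$, $s\in S$, are pairwise disjoint;*

*(c) $t(\Gamma\setminus V)\subseteq U$.*

*Proof.* Write elements of $\Gamma$ as reduced words, with letters taken alternately from $G\setminus\{e\}$ and $H\setminus\{e\}$. For $h\in H\setminus\{e\}$, let $W_h$ be the set of words whose first letter is $h$. Put $S'=S\cup S^{-1}S\cup SS^{-1}$. Let $L\subseteq H$ be a finite symmetric set containing $e$ and all $H$-letters of elements of $S'$. For $r\in S'$ and $h,k\in H\setminus L$,

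$$
rW_h\cap W_k\ne\emptyset\quad\Longrightarrow\quad r\in L\ \text{ and }\ rh=k. \tag{2}
$$

Indeed, $lh\ne e$ for all $l\in L$. So if $r\notin H$, every word in $rW_h$ begins with the first letter of $r$, which is not $k$. If $r\in H$, then $r\in L$ and $rW_h=W_{rh}$.

Choose $h\in H\setminus L$, then $k\in H\setminus(L\cup Lh)$, and $g\in G\setminus\{e\}$. Put

$$
U=W_h,\qquad V=W_k,\qquad t=hgk^{-1}.
$$

Properties (a) and (b) follow from (2). If $w\notin V$, then $k^{-1}w$ begins with an $H$-letter, so $tw=hg(k^{-1}w)\in U$. This proves (c). ∎

The next proposition holds for every action of $\Gamma$. Estimating norms with projections onto subsets of the group goes back to Powers [11] and Haagerup–Pisier [6]; see also [9].

**Proposition 6.** *For all $b\in A$,*

$$
d(b)^2\le\max\{\|E(b^*b)\|,\|E(bb^*)\|\}.
$$

*Proof.* Both sides are continuous in $b$, so we may assume that $b=\sum_{s\in S}f_su_s$ with $S$ finite. Let $M$ be the square root of the right-hand side, and take $U,V,t$ from Lemma 5.

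For $D\subseteq\Gamma$, let $P_D$ be the projection onto $\ell^2(D\times X)$ in the representation (1). It commutes with $C(X)$, and $u_sP_D=P_{sD}u_s$. By (a) and (b), the terms with $s\ne r$ vanish in the following sums:

$$
\begin{aligned}
P_Ub^*bP_U&=\sum_{s,r\in S}u_s^*\bar f_s\,P_{sU}P_{rU}\,f_ru_r=P_UE(b^*b),\\
P_Vbb^*P_V&=\sum_{s,r\in S}f_su_s\,P_{s^{-1}V}P_{r^{-1}V}\,u_r^*\bar f_r=P_VE(bb^*).
\end{aligned}
$$

Hence $\|bP_U\|\le M$ and $\|P_Vb\|\le M$.

By (a) and (c), $tsU\subseteq U$ for all $s\in S$. So, with respect to $1=P_U+(1-P_U)$,

$$
u_tb=\begin{pmatrix}c_1&*\\0&c_2\end{pmatrix}.
$$

Here $\|c_1\|\le\|bP_U\|\le M$. Since $t^{-1}(\Gamma\setminus U)\subseteq V$ by (c), we also have

$$
\|c_2\|\le\|(1-P_U)u_tb\|=\|P_{t^{-1}(\Gamma\setminus U)}b\|\le\|P_Vb\|\le M.
$$

For $\lambda>M$, the operator $u_tb-\lambda$ is therefore triangular with invertible diagonal entries. It is invertible as an operator, and hence in $A$. Thus $b-\lambda u_t^*$ is invertible, and $d(b)\le\lambda$. ∎

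Bell [1] averages $E$ by conjugating with a single unitary, and Toyota [15] builds such unitaries from exponentials in $C^*_\lambda(\Gamma)$. They need the average to be close to a prescribed value. We need only strict positivity, for which minimality is enough.

**Lemma 7.** *If the action is minimal and $0\ne f\in C(X,[0,1])$, then there are a unitary $v\in A$ and $\delta>0$ such that $E(v^*f^2v)\ge\delta$.*

*Proof.* By minimality and compactness, there is a finite symmetric $F\subseteq\Gamma$ such that $\sum_{s\in F}f(sx)^2>0$ for all $x$. For $\varepsilon>0$, consider the unitary

$$
v=\exp\Big(i\varepsilon\sum_{s\in F}u_s\Big)=\sum_{s\in\Gamma}c_su_s,\qquad (c_s)\in\ell^1(\Gamma).
$$

We have $c_e=1+O(\varepsilon)$, and $c_s=i\varepsilon+O(\varepsilon^2)$ for $s\in F\setminus\{e\}$. Fix $\varepsilon$ so small that $c_s\neq0$ for all $s\in F$. Then the continuous function

$$
E(v^*f^2v)(x)=\sum_{s\in\Gamma}|c_s|^2f(sx)^2
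$$

is strictly positive on the compact space $X$. ∎

**Proof of Theorem 1.** Suppose that $A$ does not have stable rank one. Take $a$ and $f$ from Lemma 3, and rescale so that $d(a)=1$. By Lemma 4, the contraction

$$
b=a\max(1,|a|)^{-1}=\max(1,|a^*|)^{-1}a
$$

satisfies $d(b)=1$. The two formulas show that $fb=bf=0$. So $b^*b$ and $bb^*$ are positive contractions orthogonal to $f^2$, and both are at most $1-f^2$.

Take $v$ and $\delta$ from Lemma 7. Then $E(v^*b^*bv)\le1-\delta$ and $E(v^*bb^*v)\le1-\delta$. Proposition 6 gives

$$
1=d(v^*bv)^2\le1-\delta,
$$

a contradiction. ∎

**Remark.** The same proof works for every countable group with a topologically free extreme boundary. Indeed, suppose that $\Gamma$ acts topologically freely on an infinite compact Hausdorff space $\Omega$, and that for all nonempty open $U,V\subseteq\Omega$ some $t$ satisfies $t(\Omega\setminus V)\subseteq U$. Choose points $\xi$ and $\eta\notin S\xi$ with trivial stabilizers. Small neighbourhoods $U$ of $\xi$ and $V$ of $\eta$ satisfy (a) and (b). Their preimages under $\gamma\mapsto\gamma\xi$ then give the conclusion of Lemma 5.

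## 4. Proof of Theorem 2

Now let $\Gamma$ be countably infinite and amenable, and let $X$ be the Cantor set. In the Polish space of actions on $X$, a basic neighbourhood of $\alpha$ is given by finitely many conditions $\beta_sQ=\alpha_sQ$, with $s\in\Gamma$ and $Q$ clopen.

Weak mixing means that for all nonempty open $U_1,U_2,V_1,V_2$, some $s$ satisfies $sU_i\cap V_i\ne\emptyset$ for $i=1,2$. When tested on clopen sets, minimality, weak mixing and topological freeness are countable conjunctions of open conditions. Invariant measures exist by amenability. Thus $\mathrm{WA}(\Gamma,X)$ is a $G_\delta$ set, and so is Polish.

Let $O\subseteq X$ be nonempty and clopen, and let $S\subseteq\Gamma$ be finite and symmetric with $e\in S$. Call a subset of $\Gamma$ *$S$-connected* if it is connected in the graph with edges $\{\gamma,s\gamma\}$, $s\in S$.

An *$(O,S)$-cut* is a clopen partition $X=C\sqcup\bigsqcup_{t\in L}B_t$, with $L\subseteq\Gamma$ finite and empty parts allowed, such that:

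(i) the sets $tB_t$, $t\in L$, are pairwise disjoint subsets of $O$;

(ii) for some $n$, we have $\bigcap_{\gamma\in T}\gamma^{-1}C=\emptyset$ for every $S$-connected set $T$ of size $n+1$.

By right translation, it suffices to check (ii) for the finitely many such $T$ that contain $e$. So a cut involves only finitely many translates of clopen sets, and having an $(O,S)$-cut is an open condition on the action.

The next lemma is a variant of the finite-dimensional compression arguments in [10, 14].

**Lemma 8.** *If an action in $\mathrm{WA}(\Gamma,X)$ has an $(O,S)$-cut for all $O$ and $S$, then $A$ has stable rank one.*

*Proof.* Otherwise Lemma 3 gives $a$ with $d(a)>0$ and a nonempty clopen set $O\subseteq\{f>0\}$ such that $p=1_O$ satisfies $pa=ap=0$. After approximating $a$ and compressing by $1-p$, we may assume that $a=\sum_{s\in S}f_su_s$ with each $f_s$ locally constant. Take an $(O,S)$-cut, and put

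$$
r=1_{C\setminus O},\qquad q=1-p-r,\qquad v=\sum_{t\in L}u_t1_{B_t\setminus O}.
$$

By (i), $v^*v=q$ and $vv^*\le p$. Hence $w=v+v^*+1-q-vv^*$ is a unitary with $qw=v^*p$ and $rw=r$. Thus $qwa=0$ and $wap=0$. With respect to $1=p+r+q$,

$$
wa=\begin{pmatrix}0&*&*\\0&rar&*\\0&0&0\end{pmatrix}.
$$

In the representation (1), $rar$ is a direct sum of matrices, one for each $S$-connected component of each set $\{\gamma:\gamma x\in C\setminus O\}$. These matrices have size at most $n$ by (ii), and their entries lie in a fixed finite set. So $rar$ has finite spectrum, and therefore so does $wa$. It follows that $d(a)=d(wa)=0$, a contradiction. ∎

We now build a cut on a dense open set, by a greedy procedure in the spirit of [8].

**Lemma 9.** *For every minimal topologically free action on $X$, and all $O$ and $S$, there are a finite $L\subseteq\Gamma$ and pairwise disjoint open sets $C$ and $B_t$, $t\in L$, that have dense union and satisfy (i) and (ii).*

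*Proof.* Choose a finite set $F\ni e$ such that $Fx\cap O\ne\emptyset$ for all $x$. Enlarging $S$ only strengthens (ii), so we may assume $F^{-1}F\subseteq S$. In particular $F\subseteq S$. By amenability there is a finite $K\subseteq\Gamma$ such that $J=SK\setminus K$ satisfies

$$
|F|\,|J|<|K|. \tag{3}
$$

Call a clopen set $V$ a *base* if the sets $\gamma V$, $\gamma\in SK$, are pairwise disjoint. Let $V_1,V_2,\dots$ list each base infinitely often. Starting from $R_0=X$, define clopen sets

$$
Z_j=\{z\in V_j:\ |F|\,|Jz\cap R_{j-1}|\le|Kz\cap R_{j-1}|\},
$$

$$
C_j=KZ_j\cap R_{j-1},\qquad D_j=JZ_j\cap R_{j-1},\qquad R_j=R_{j-1}\setminus SKZ_j.
$$

The sets $C_j$ and $D_j$, together with the closed set $R=\bigcap_jR_j$, partition $X$. Since $SC_j\cap R_j=\emptyset$ and $S$ is symmetric,

$$
SC_i\cap C_j=\emptyset\qquad(i\ne j). \tag{4}
$$

Put $C=\bigcup_jC_j$. The sets $B_t$ will partition $\bigcup_jD_j$.

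*Density.* Fix $x$ with trivial stabilizer, and let $y\in\Gamma x$. Then $y$ lies in some base, so there is $j$ with $y\in V_j$ and $SKy\cap R_{j-1}=SKy\cap R$. Either $y\notin Z_j$, or else $Ky\cap R=\emptyset$. In both cases

$$
|Ky\cap R|\le|F|\,|Jy\cap R|.
$$

With $\Lambda=\{\gamma:\gamma x\in R\}$, this says that

$$
\sum_{k\in K}1_{k^{-1}\Lambda}\le|F|\sum_{k\in J}1_{k^{-1}\Lambda}.
$$

Apply a left invariant mean $m$ on $\Gamma$. By (3), we get $m(\Lambda)=0$. If $R$ had nonempty interior, finitely many translates of $R$ would cover $X$. Then finitely many left translates of $\Lambda$ would cover $\Gamma$, which is impossible. So $X\setminus R$ is dense.

*Condition (i).* Let $z\in Z_j$. Each point of $Kz\cap R_{j-1}$ has an $F$-translate in $O$, and each point of $O$ arises in this way from at most $|F|$ points. By the definition of $Z_j$, there is therefore an injection

$$
Jz\cap R_{j-1}\longrightarrow O\cap F(Kz\cap R_{j-1}).
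$$

Both sets lie in $SKz$. They correspond to two subsets of $SK$ that depend locally constantly on $z$, and we choose the injection to depend only on these subsets.

The sets $SKz$, $z\in Z_j$, are pairwise disjoint. We thus obtain an injection $D_j\to O\cap FC_j$ that is translation by $t$ on $D_{j,t}$, for some clopen partition $(D_{j,t})$ of $D_j$ indexed by $L=SK(SK)^{-1}$. The sets $FC_j$ are pairwise disjoint by (4). Hence the open sets $B_t=\bigcup_jD_{j,t}$ satisfy (i).

*Condition (ii).* Let $kz\in C_j$ with $k\in K$ and $z\in Z_j$, and suppose that $skz\in C$ for some $s\in S$. Then $skz\in C_j$ by (4), and so $sk\in K$ because $V_j$ is a base.

Now suppose that $T\ni e$ is $S$-connected and $Tx\subseteq C$. Write $x=kz$ as above. Induction along paths in $T$ gives $Tk\subseteq K$. Thus (ii) holds with $n=|K|$. ∎

**Proof of Theorem 2.** There are only countably many pairs $(O,S)$. By Lemma 8 and the Baire category theorem, it suffices to show that, for each pair, the open set of actions with an $(O,S)$-cut is dense in $\mathrm{WA}(\Gamma,X)$.

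Fix $\alpha\in\mathrm{WA}(\Gamma,X)$, and take $C$ and $B_t$ from Lemma 9. We pass to an extension in which these sets become clopen. The set

$$
X_0=\bigcap_{\gamma\in\Gamma}\gamma\Big(C\cup\bigcup_{t\in L}B_t\Big)
$$

is invariant and dense. Let $\mathcal B$ be the countable Boolean algebra of subsets of $X_0$ generated by the intersections of $X_0$ with the clopen subsets of $X$ and with all translates of $C$ and the $B_t$. Let $Y$ be its Stone space, with the induced action. The embedding $Q\mapsto Q\cap X_0$ of the clopen algebra of $X$ induces an equivariant continuous surjection $\pi\colon Y\to X$. The sets $C\cap X_0$ and $B_t\cap X_0$ define a $(\pi^{-1}O,S)$-cut of $Y$.

These sets partition $X_0$ into relatively open pieces, so every member of $\mathcal B$ is relatively clopen in $X_0$. Consequently every nonempty open subset of $Y$ contains $\pi^{-1}Q$ for some nonempty clopen $Q\subseteq X$. It follows that $Y$ has no isolated points, so it is a Cantor set. It also follows that minimality, weak mixing and topological freeness pass from $X$ to $Y$. By amenability, $Y$ has an invariant probability measure.

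Finally we transfer this action to $X$, as in [3] and [2]. Consider a neighbourhood of $\alpha$ given by finitely many conditions $\beta_sQ=\alpha_sQ$. Choose a partition $\mathcal P$ of $X$ into nonempty clopen sets such that $O$ and all these sets $Q$ and $\alpha_sQ$ are unions of members of $\mathcal P$. Nonempty clopen subsets of Cantor sets are homeomorphic, so there is a homeomorphism $\psi\colon Y\to X$ with $\psi(\pi^{-1}P)=P$ for all $P\in\mathcal P$.

The action $\beta_s=\psi s\psi^{-1}$ belongs to $\mathrm{WA}(\Gamma,X)$ and has an $(O,S)$-cut. It lies in the given neighbourhood because

$$
\beta_sQ=\psi(s\,\pi^{-1}Q)=\psi(\pi^{-1}\alpha_sQ)=\alpha_sQ.
$$

This proves Theorem 2, and completes the proof of Theorem A. ∎
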